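\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=2.75cm,right=3cm]{geometry}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[A short proof of the Abo--Brambilla theorem]{A short proof of the Abo--Brambilla theorem on secant varieties of Segre-Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abo and Brambilla proved that $\P^n\times\P^1$, embedded in bidegree $(a,b)$ with $b\ge3$, is defective exactly when $a=2$ and $b$ is even. We give a short proof that uses only Terracini's lemma, linear algebra and interpolation in one variable. The differential Horace method is obtained by rescaling one matrix, and the initial cases are solved explicitly. We then reprove, without a computer and without the Alexander--Hirschowitz theorem, that a Segre-Veronese variety with at least two factors and all degrees at least three is never defective.
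\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The rank of a partially symmetric tensor is the least number of decomposable tensors that add up to it. How many parameters do the tensors of rank at most $s$ depend on? Geometrically, this asks for the dimension of a secant variety.

Let $\bn=(n_1,\dots,n_k)$ and $\ba=(a_1,\dots,a_k)$ be tuples of positive integers, and put
\[
m=\sum_{i=1}^k n_i,\qquad N=\prod_{i=1}^k\binom{n_i+a_i}{a_i}.
\]
The decomposable tensors form the {\it Segre-Veronese variety} $X_{\bn,\ba}\subset\P^{N-1}$, the image of $\P^{\bn}=\P^{n_1}\times\dots\times\P^{n_k}$ under the forms of multidegree $\ba$. Its {\it secant variety} $\sigma_s(X_{\bn,\ba})$ is the closure of the set of tensors of rank at most $s$. A parameter count gives it the {\it expected dimension} $\min\{(m+1)s,N\}-1$. We call $X_{\bn,\ba}$ {\it defective} if the true dimension is smaller for some $s$.

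For $k=1$ the defective cases were determined by Alexander and Hirschowitz~\cite{AH}. Abo and Brambilla~\cite{AB} carried their differential Horace method over to several factors, and used it to classify the defective embeddings of $\P^n\times\P^1$ of degree at least three on $\P^1$. The main purpose of this paper is to give a simple and complete proof of that classification, Theorem~\ref{th:main} below.

We first state the inductive step. Put $\bn'=(n_1-1,n_2,\dots,n_k)$. Let $\ba'$ and $\ba''$ be obtained from $\ba$ by lowering $a_1$ by one and by two, and let $N'$ and $N''$ be the corresponding values of $N$.

\begin{theorem}
\label{th:step}
Let $a_1\ge3$. Given $s\ge1$, define integers $x,y,z$ by
\begin{equation}
\label{eq:xyz}
(m+1)s-N'=mx+y,\qquad 0\le y<m,\qquad z=s-x-y.
\end{equation}
Suppose that $x\ge y$, that $(m+1)z\ge N''$, and that $\sigma_x(X_{\bn',\ba})$, $\sigma_{y+z}(X_{\bn,\ba'})$ and $\sigma_z(X_{\bn,\ba''})$ have the expected dimension. If $y\le n_1$ or $x\ge m^2-m-1$, then so does $\sigma_s(X_{\bn,\ba})$.
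\end{theorem}

In \cite[Theorem 1.1]{AB} this is stated without the last hypothesis. One step of the proof given there is justified only for $y\le n_1$, as we explain in Section~\ref{sec:question}, and we do not prove the unrestricted statement. The restriction costs nothing in the next two theorems. In particular, $y\le n_1$ always holds on $\P^n\times\P^1$.

\begin{theorem}[{\cite[Theorem 1.2]{AB}}]
\label{th:main}
Let $n,a\ge1$ and $b\ge3$. Then $X_{(n,1),(a,b)}$ is defective if and only if $a=2$ and $b$ is even.
\end{theorem}

The proof in \cite{AB} runs separate inductions for $b$ odd, for $b=4$ and for larger $b$. It uses Chandler's curvilinear lemma~\cite{Ch}, a second inductive technique for factors of degree one, results from \cite{Abr,CGG}, and the Alexander--Hirschowitz theorem, whose sporadic exceptions must be treated one at a time. Most cases also follow from a theorem of Ballico on products with a line~\cite{Bal1}, again together with the Alexander--Hirschowitz theorem.

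The proof closest to ours is that of Ballico, Bernardi and Catalisano~\cite{BBC}, which also covers $b=1,2$. Like them, we fix $b$ and use induction on $n+a$. Their induction starts at $n\ge3$, $a\ge4$. It quotes the differential Horace lemma of \cite{AH2}, and five classification theorems for $n=1$ \cite{CGG}, $n=2$ \cite{BD}, $a=1$ \cite{ChiCil} and $a=2,3$ \cite{Abr}.

Our proof needs none of these results. In Section~\ref{sec:induction} we obtain the differential Horace lemma from a single substitution, and we reduce its numerical hypotheses to two inequalities. These are sharp enough to start the induction at $n=1$, $a=3$. In Section~\ref{sec:two-factor} we reduce the cases $a=1,2$ to polynomials in one variable and check the two inequalities. This completes the proof of Theorem~\ref{th:main}.

Abo and Brambilla also reduced the non-defectivity of all two-factor varieties with $a,b\ge3$ to three bidegrees, and conjectured that it always holds \cite[Theorem 1.3 and Conjecture 1.4]{AB}. In Section~\ref{sec:three} we prove the following statement, which contains both.

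\begin{theorem}[\cite{GO,ABGO,Bal2}]
\label{th:three}
If $k\ge2$ and $a_i\ge3$ for all $i$, then $X_{\bn,\ba}$ is not defective.
\end{theorem}

For $k=2$ this is due to Galuppi and Oneto~\cite{GO}, who treated the three bidegrees by collisions of fat points and computer calculations. It was extended to $k\ge3$ by Abo, Brambilla, Galuppi and Oneto~\cite{ABGO} and by Ballico~\cite{Bal2}. As in \cite{ABGO}, we combine the Horace method with the stationarity argument of \cite{Ad,Ne,TBC}. We extend that argument to points lying on a divisor, and a single induction on $m$ then suffices.

\section{The inductive technique}
\label{sec:induction}

We work over $\C$ and allow factors $\P^0$. Let $V,V',V''$ be the spaces of forms on $\P^{\bn}$ of multidegrees $\ba,\ba',\ba''$. A {\it double point} at $p$ imposes the $m+1$ linear conditions
\[
J_pf=(f(p),df(p))=0,
\]
computed in any affine chart. Let $h(s)$ be the rank of the conditions imposed on $V$ by $s$ general double points. Points in special position give rank at most $h(s)$. Terracini's lemma states that $\dim\sigma_s(X_{\bn,\ba})=h(s)-1$.

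Following \cite{AB}, we write $T(\bn;\ba;s)$ for the statement $h(s)=\min\{(m+1)s,N\}$. Independence of the conditions survives the removal of a point, and vanishing of their common kernel survives the addition of one. So $X_{\bn,\ba}$ is not defective once $T(\bn;\ba;s)$ holds for
\[
\underline{s}=\lfloor N/(m+1)\rfloor\quad\text{and}\quad\overline{s}=\lceil N/(m+1)\rceil .
\]
We also use the fact that $j$ general simple points of an irreducible variety impose $\min\{j,\dim W\}$ conditions on a given space $W$ of sections of a line bundle.

Let $u$ be a coordinate on the first factor, and let $H=\{u=0\}\cong\P^{\bn'}$. The restrictions $V_H$ and $V'_H$ of $V$ and $V'$ to $H$ have dimensions $N_H=N-N'$ and $N'_H=N'-N''$. A {\it double point of $H$} at $q\in H$ imposes the $m$ conditions $J_q(f|_H)=0$.

\begin{definition}
A pair $(y,z)$ of non-negative integers is {\it admissible} if
\begin{itemize}
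\item[(A1)] $y$ general double points of $H$ and $z$ general double points of $\P^{\bn}$ together impose independent conditions on $V'$, and
\item[(A2)] no non-zero form in $V''$ is singular at $z$ general points.
\end{itemize}
\end{definition}

The next theorem is a form of the differential Horace lemma \cite{AH,AH2}. We prove it by weighting the columns of a matrix with powers of a parameter, a device familiar from the tropical method of~\cite{Dr}.

\begin{theorem}
\label{th:horace}
Let $a_1\ge3$ and $x\ge0$. If $T(\bn';\ba;x)$ is true and $(y,z)$ is admissible, then
\begin{equation}
\label{eq:horace}
h(x+y+z)\ \ge\ \min\{mx+y,\,N_H\}+\min\{x+my+(m+1)z,\,N'\}.
\end{equation}
In particular, if $x,y,z$ are given by \eqref{eq:xyz}, then $T(\bn;\ba;s)$ is true.
\end{theorem}

\begin{proof}
Use an affine chart with coordinates $(u,v)\in\C\times\C^{m-1}$. For $\tau\ne0$, every $f\in V$ can be written uniquely as
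\[
f=\tau^3g(v)+u\,r(u,v),\qquad g\in V_H,\quad r\in V'.
\]
Then
\[
f-uf_u=\tau^3g-u^2r_u,\qquad d_vf=\tau^3dg+u\,d_vr,\qquad f_u=r+ur_u .
\]
Choose general $p_1,\dots,p_x,q_1,\dots,q_y\in\C^{m-1}$ and $o_1,\dots,o_z\in\C^m$. The form $f$ is singular at a point in the left column below exactly when the expressions in the right column vanish there.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l}
(0,p_i) & \quad g,\qquad dg,\qquad r\\
(\tau^2,q_j) & \quad g-\tau r_u,\qquad d_vr+\tau\,dg,\qquad r+\tau^2r_u\\
o_l & \quad ur+\tau^3g,\qquad d(ur+\tau^3g)
\end{array}
\]
These are linear functionals on $V_H\oplus V'$ that depend polynomially on $\tau$. Their rank for $\tau\neq0$ is at most $h(x+y+z)$, and hence so is their rank at $\tau=0$. At $\tau=0$ each functional involves only $g$ or only $r$.

On $g$ we get $x$ general double points and $y$ general simple points of $H$. By $T(\bn';\ba;x)$, their rank is $\min\{mx+y,N_H\}$.

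On $r$ we get double points at the $o_l$ (as $u(o_l)\ne0$), double points of $H$ at the $q_j$, and simple points of $H$ at the $p_i$. By (A1), the first two groups cut out a subspace $W\subset V'$ of codimension $my+(m+1)z$. A form in $W$ that vanishes on $H$ is $u$ times a form in $V''$ singular at the $o_l$, so it is zero by (A2). Thus $W$ restricts injectively to $H$, and the $p_i$ impose $\min\{x,\dim W\}$ further conditions. This proves \eqref{eq:horace}.

Under \eqref{eq:xyz} we have $x+my+(m+1)z=N'$, and the right side of \eqref{eq:horace} is $\min\{(m+1)s,N\}$.
\end{proof}

\begin{lemma}
\label{lem:few}
If $y\le n_1$ and $y+z$ general double points impose independent conditions on $V'$, then {\rm(A1)} holds.
\end{lemma}

\begin{proof}
Any $n_1$ points of $\P^{n_1}$ lie on a hyperplane. After a change of coordinates, $y$ of the general points therefore lie on $H$. The conditions in (A1) are then part of an independent set of conditions, and independence is an open property.
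\end{proof}

The definition \eqref{eq:xyz} gives the identities
\begin{equation}
\label{eq:identities}
N'-(m+1)(y+z)=x-y,\qquad (m+1)z-N''=N'_H-x-my .
\end{equation}
By the first, the hypotheses of Theorem~\ref{th:step} imply that $y+z$ general double points are independent on $V'$. They also give (A2). So the case $y\le n_1$ of Theorem~\ref{th:step} follows from Theorem~\ref{th:horace} and Lemma~\ref{lem:few}.

The following estimate handles $\underline{s}$ and $\overline{s}$ together. Put
\[
P=N_H/m,\qquad Q=N'_H-P .
\]

\begin{lemma}
\label{lem:numbers}
Let $m\ge2$ and $s\in\{\underline{s},\overline{s}\}$, and define $x,y,z$ by \eqref{eq:xyz}. Then $x\ge\lfloor P\rfloor-1$, and
\[
N'-(m+1)(y+z)\ge\lfloor P\rfloor-m,\qquad (m+1)z-N''\ge\lfloor Q\rfloor-m(m-1).
\]
\end{lemma}

\begin{proof}
Since $|(m+1)s-N|\le m$, we have $|mx+y-N_H|\le m$. Hence $\lfloor P\rfloor-1\le x\le P+1-y/m$. As $y\le m-1$, this gives $x-y\ge\lfloor P\rfloor-m$ and $x+my<P+1+m(m-1)$. Now use \eqref{eq:identities}, in which all terms are integers.
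\end{proof}

\section{Segre-Veronese embeddings of $\P^n\times\P^1$}
\label{sec:two-factor}

In this section $\bn=(n,1)$ and $\ba=(a,b)$, so $m=n+1$. We regard an element of $V$ as a form of degree $a$ in $w_0,\dots,w_n$ whose coefficients are polynomials of degree at most $b$ in one variable $t$.

We begin with $a=1$ and $a=2$. The two statements are known from the work of Chiantini and Ciliberto~\cite{ChiCil} and of Abrescia~\cite{Abr}, respectively. We prove them directly.

\begin{proposition}
\label{prop:one}
$X_{(n,1),(1,b)}$ is not defective.
\end{proposition}

\begin{proof}
Let $(p_1,t_1),\dots,(p_s,t_s)$ be general points. A form $f=\sum f_i(t)w_i$ is singular at all of them if and only if $f=g\prod_j(t-t_j)$, where $g$ has bidegree $(1,b-s)$ and vanishes at the $s$ points. Such $g$ form a space of dimension $\max\{0,(n+1)(b+1-s)-s\}=\max\{0,N-(n+2)s\}$.
\end{proof}

\begin{proposition}
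\label{prop:two}
If $b$ is odd, then $X_{(n,1),(2,b)}$ is not defective. If $b$ is even, it is defective, but $T(n,1;2,b;s)$ is true whenever $|(n+2)s-N|\ge\binom{n+1}{2}$.
\end{proposition}

\begin{proof}
Write $f=\sum_{i\le j}f_{ij}(t)w_iw_j$, with $f_{ji}=f_{ij}$. Over each coordinate point $e_i$ of $\P^n$ place $l$ double points, using $l(n+1)$ distinct values of $t$ in all. The form $f$ is singular at $(e_i,t_0)$ if and only if $f_{ii}$ has a double root at $t_0$ and each $f_{ij}$ with $j\ne i$ has a root there. So every coefficient is subject to $2l$ conditions of its own, namely $l$ double roots or $2l$ simple roots. The total rank is
\[
\binom{n+2}{2}\min\{2l,\,b+1\}=\min\{(n+2)\cdot l(n+1),\,N\}.
\]
Thus $T(n,1;2,b;s)$ is true whenever $n+1$ divides $s$. If $b$ is odd, this covers $\underline{s}=\overline{s}=(n+1)(b+1)/2$.

If $b=2d$, it leaves only the range $d(n+1)<s<(d+1)(n+1)$. In this range
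\[
|(n+2)s-N|\le\tfrac12(n+2)(n-1)<\tbinom{n+1}{2}.
\]
For $s=(d+1)(n+1)-1$ we have $(n+2)s\ge N$. But some non-zero form of bidegree $(1,d)$ vanishes at $s$ given points, and its square is singular at all of them. Hence $h(s)<N$, and the variety is defective.
\end{proof}

Together with these propositions, the next theorem proves Theorem~\ref{th:main}.

\begin{theorem}
\label{th:n1ab}
If $n\ge0$ and $a,b\ge3$, then $X_{(n,1),(a,b)}$ is not defective.
\end{theorem}

\begin{proof}
Fix $b$ and use induction on $n+a$. The case $n=0$ is Hermite interpolation, so let $n\ge1$. By induction, $T(n-1,1;a,b;x)$ is true for all $x$.

Put $c_j=\binom{n+1}{2}$ if $j=2$ and $b$ is even, and $c_j=0$ otherwise. For $1\le j<a$, the two propositions and the induction hypothesis show that general double points have the expected rank in bidegree $(j,b)$, provided the number of conditions differs from the dimension of the space of forms by at least $c_j$. In \eqref{eq:xyz} we have $y\le n$. So by Lemmas~\ref{lem:few} and~\ref{lem:numbers}, Theorem~\ref{th:horace} applies to both $\underline{s}$ and $\overline{s}$ as soon as
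\begin{equation}
\label{eq:PQ}
P\ge n+1+c_{a-1},\qquad Q\ge n(n+1)+c_{a-2}.
\end{equation}
Here
\[
P=\frac{b+1}{n+1}\binom{n+a-1}{n-1},\qquad
Q=(b+1)\binom{n+a-2}{n-1}\left(1-\frac{n+a-1}{a(n+1)}\right).
\]
Both are non-decreasing in $a$. Their values at $a=b=3$ give
\[
P\ge\tfrac23\,n(n+2)\ge n+1,\qquad Q\ge\tfrac23\,n(2n+1)\ge n(n+1).
\]
This proves \eqref{eq:PQ}, apart from the first inequality for $a=3$ and the second for $a=4$ when $b$ is even.

Let $b\ge4$ be even and $(n,b)\ne(1,4)$. Then $(b+1)n\ge3(n+1)$. Using also $(n+2)(3n+1)\ge12n$, we get the two missing inequalities:
\begin{align*}
a=3:&\qquad P=\tfrac16(b+1)n(n+2)\ \ge\ \tfrac12(n+1)(n+2)=n+1+c_2,\\
a=4:&\qquad Q=\tfrac1{24}(b+1)n(n+2)(3n+1)\ \ge\ \tfrac32\,n(n+1)=n(n+1)+c_2 .
\end{align*}

Finally let $(n,b)=(1,4)$ and $a\in\{3,4\}$. Take $y=0$ and $z=2a-2$. Since $N''=5a-5<3z<5a=N'$ and $c_2=1$, the pair $(y,z)$ is admissible. With $x=2$ and $x=3$, inequality \eqref{eq:horace} gives $h(6)=18$ and $h(7)=20$ for $a=3$, and $h(8)=24$ and $h(9)=25$ for $a=4$. These are the expected values at $\underline{s}$ and $\overline{s}$.
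\end{proof}

\section{Segre-Veronese varieties with all degrees at least three}
\label{sec:three}

We return to arbitrary $\bn$ and $\ba$. To prove Theorem~\ref{th:three}, we need a substitute for Propositions~\ref{prop:one} and~\ref{prop:two}, and a way to verify (A1) when $y>n_1$. One lemma provides both.

Let $K(i,j)\subset V$ be the subspace cut out by $i$ general double points of $\P^{\bn}$ and $j$ general double points of $H$. Put
\[
\beta(i,j)=\dim K(i,j)-\dim K(i+1,j),\qquad \alpha(i,j)=\dim K(i,j)-\dim K(i,j+1).
\]
These are the ranks on $K(i,j)$ of $f\mapsto J_of$ and of $f\mapsto J_q(f|_H)$, for general $o\in\P^{\bn}$ and $q\in H$. So they are non-increasing in $i$ and $j$, with $\beta(0,0)=m+1$ and $\alpha(0,0)=m$.

Part (i) below, and the exchange argument that proves it, come from the stationarity lemma of \AA dlandsvik~\cite{Ad}, Nenashev~\cite{Ne}, and Taveira Blomenhofer and Casarotti~\cite{TBC}. Part (ii) adapts it to points on $H$.

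\begin{lemma}
\label{lem:stationary}
\begin{itemize}
\item[(i)] If $0<\beta(i,0)<m+1$, then $\beta(i+1,0)<\beta(i,0)$.
\item[(ii)] Suppose that some form in $K(i,j)$ does not vanish identically on $H$. If $\beta(i,j)<m+1$, then $\beta(i+1,j+1)<\beta(i,j)$. If $\alpha(i,j)<m$, then $\alpha(i+1,j+1)<\alpha(i,j)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) put $j=0$. Let $K_p$ be the subspace defined by a tuple $p$ of $i+j$ supports. The $K_p$ of minimal dimension form a vector bundle over an irreducible base, so they have the same span $\Sigma$ over every dense open subset of that base.

We claim that $\Sigma=V$. In (i), $\Sigma$ is a non-zero invariant subspace of the irreducible representation $V$ of $\prod\mathrm{GL}_{n_l+1}$. In (ii), $\Sigma$ is invariant under the changes of coordinates that preserve $H$. Replacing $u$ by $\lambda u$ and letting $\lambda\to0$, we find in $\Sigma$ a non-zero form that does not involve $u$. Since $V_H$ is irreducible, $\Sigma$ contains all such forms. It therefore contains every $\ell^{a_1}g$, where $\ell$ is a linear form on the first factor not proportional to $u$, and $g$ is a form of multidegree $(a_2,\dots,a_k)$. These products span $V$.

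Fix a general $o$ or $q$, and let $E$ be the map whose rank is in question. Suppose that the rank does not drop. By monotonicity, it does not drop when we add a single point of a kind occurring in $p$. Let $\tilde p$ be obtained from a general $p$ by replacing one point with a new general point of the same kind. Then $E$ has the same rank on $K_p$, on $K_{\tilde p}$ and on their intersection, so
\[
E(K_p)=E(K_p\cap K_{\tilde p})=E(K_{\tilde p}).
\]
Replacing the points one at a time, we see that $E(K_p)$ does not depend on the general tuple $p$. Hence $E(K_p)=E(\Sigma)=E(V)$. This contradicts the assumption that $E$ has smaller rank on $K_p$ than on $V$.
\end{proof}

\begin{corollary}[cf.\ \cite{Ad,TBC}]
\label{cor:window}
$T(\bn;\ba;s)$ is true whenever $|(m+1)s-N|\ge\binom m2$.
\end{corollary}

\begin{proof}
The sequence $d_i=h(i)-h(i-1)=\beta(i-1,0)$ is non-increasing and has sum $N$. By Lemma~\ref{lem:stationary}(i), it takes each of the values $1,\dots,m$ at most once. If $T(\bn;\ba;s)$ fails, then $m\ge d_s>d_{s+1}\ge1$. So both
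\[
N-h(s)=\sum_{i>s}d_i\qquad\text{and}\qquad(m+1)s-h(s)=\sum_{i\le s}(m+1-d_i)
\]
are, after omitting zeros, non-empty sums of distinct elements of $\{1,\dots,m-1\}$. They differ by less than $\binom m2$.
\end{proof}

\begin{lemma}
\label{lem:many}
Let $a_1\ge3$ and $m\ge3$. If {\rm(A2)} holds and $x=N'-my-(m+1)z$ is at least $m^2-m-1$, then {\rm(A1)} holds.
\end{lemma}

\begin{proof}
We use the notation $K,\alpha,\beta$ for $V'$ in place of $V$. By (A2), the space $K(i,j)$ restricts injectively to $H$ whenever $i\ge z$.

Since $x\ge\binom m2$, the $z$ double points alone are independent by Corollary~\ref{cor:window}. Hence $N'_H\ge\dim K(z,0)=x+my$. By the same corollary applied to $V'_H$, the $y$ double points of $H$ alone are also independent.

Suppose that (A1) fails, so that $y,z\ge1$ and $\dim K(z,y)>x$. Imposing the two groups of points in either order gives $\alpha(z,y-1)\le m-1$ and $\beta(z-1,y)\le m$. Lemma~\ref{lem:stationary}(ii) applies to $K(z-1,y)\supset K(z,y)\neq0$, and to every non-zero $K(i,j)$ with $i\ge z$. With monotonicity, it gives
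\[
\alpha(z+l,y+l)\le m-1-l,\qquad\beta(z+l,y+l+1)\le m-1-l\qquad(0\le l\le m-2).
\]
Put $K_l=K(z+l,y+l)$. The two left sides add up to $\dim K_l-\dim K_{l+1}$. For $l=m-2$, the first inequality says that the ratio of any two non-zero forms in $K_{m-2}$ has zero differential on $H$. Thus $\dim K_{m-2}\le1$. It follows that
\[
\dim K(z,y)\le2\bigl((m-1)+\dots+2\bigr)+1=m^2-m-1\le x,
\]
a contradiction.
\end{proof}

This lemma and Theorem~\ref{th:horace} give the remaining case of Theorem~\ref{th:step}, since $y>n_1$ forces $m\ge3$.

\begin{proof}[Proof of Theorem~\ref{th:three}]
We use induction on $m$. Order the factors so that $n_1$ is as large as possible and, subject to this, $a_1$ is as small as possible. By Theorem~\ref{th:n1ab} we may assume that $n_1\le m-2$. Then $H$ has at least two factors of positive dimension, so $X_{\bn',\ba}$ is not defective. Let $s\in\{\underline{s},\overline{s}\}$ and define $x,y,z$ by \eqref{eq:xyz}. By Theorem~\ref{th:horace}, it suffices to show that $x\ge0$ and that $(y,z)$ is admissible.

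Suppose first that
\begin{equation}
\label{eq:large}
N_H\ge m^2(m-1),
\end{equation}
that is, $P\ge m(m-1)$. We have $N'_H=\frac{a_1}{n_1+a_1-1}N_H\ge\frac{3}{n_1+2}N_H\ge3P$, so $Q\ge2m(m-1)$. Lemma~\ref{lem:numbers} gives $(m+1)z-N''\ge m(m-1)$ and $x\ge m^2-m-1$. Now (A2) follows from Corollary~\ref{cor:window}, and (A1) from Lemma~\ref{lem:many}.

We next show that \eqref{eq:large} holds for $m\ge5$. The entries of $\bn'$ can be split into two groups, each with sum at least $2$. Indeed, if $n_1\ge3$ take $n_1-1$ as one group, and otherwise take entries with sum exactly $2$. The function $\varphi(j)=\binom{j+3}{3}$ is log-concave with $\varphi(0)=1$, so $\varphi(i)\varphi(j)\ge\varphi(i+j)$. Hence, for some $j$ with $2\le j\le m-3$,
\[
N_H\ge\varphi(j)\varphi(m-1-j)\ge\varphi(2)\varphi(m-3)=10\binom m3\ge m^2(m-1).
\]

If $m\le4$, then $\bn$ is $(1,1,1,1)$, $(2,1,1)$, $(2,2)$ or $(1,1,1)$. In the first two cases $N_H\ge64$. In the last two, $N_H\ge60$ and $N_H\ge20$ respectively, unless all $a_i$ equal $3$. So \eqref{eq:large} fails only for the following two varieties.
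\[
\begin{array}{c|c|c|c|c}
\bn&\ba&(N,N',N'')&\underline{s}=\overline{s}&(x,y,z)\\ \hline
(2,2)&(3,3)&(100,60,30)&20&(10,0,10)\\
(1,1,1)&(3,3,3)&(64,48,32)&16&(5,1,10)
\end{array}
\]
In both rows $y\le n_1$, and both $N'-(m+1)(y+z)$ and $(m+1)z-N''$ are at least $\binom m2$. Thus $(y,z)$ is admissible by Corollary~\ref{cor:window} and Lemma~\ref{lem:few}.
\end{proof}

\section{A question}
\label{sec:question}

We end by explaining the last hypothesis of Theorem~\ref{th:step}. Step 1 of the proof of \cite[Theorem 2.9]{AB} deduces (A1) from the independence of $y+z$ general double points on $V'$. However, more than $n_1$ points on $H$ are not general in $\P^{\bn}$, and the deduction can then fail.

For example, take $\bn=(1,2)$ and $\ba'=(2,2)$. Two general double points are independent on $V'$, by Proposition~\ref{prop:two} with the factors exchanged. Two double points of $H\cong\P^2$ impose only five conditions on conics, because of the double line through them. This example refutes the deduction but not the statement of \cite[Theorem 1.1]{AB}. Whenever (A1) does hold, Theorem~\ref{th:horace} proves that statement.

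\begin{question}
Does the conclusion of Theorem~\ref{th:step} also hold when $y>n_1$ and $x<m^2-m-1$?
\end{question}

By Theorem~\ref{th:three}, a counterexample would need a factor of degree one or two.

\end{document}
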